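\documentclass{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{KdV in $H^{-1}$ is a limit of B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Korteweg--de Vries equation is globally well-posed in $H^{-1}$, a theorem of Killip and Vi\c{s}an on the line and of Kappeler and Topalov on the circle.  We show that one B\"acklund transformation with a large parameter $\kappa$, followed by a translation by $1/\kappa$, advances a solution by the time $1/(12\kappa^3)$, up to an error of smaller order.  This map is Lipschitz in $H^{-1}$ and sends solutions to solutions, so well-posedness follows from a telescoping sum.  The argument is the same in both geometries.  It rests on the Riccati equation and Taylor's formula, and uses no spectral theory, no Hamiltonian structure, and no approximating differential equation.
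\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries equation
\begin{align}\label{KdV}\tag{KdV}
\partial_t q = - q''' + 6qq'
\end{align}
began as a model for long waves in shallow water \cite{KdV} and later became the standard example of an integrable PDE \cite{GGKM}.  How rough may its (real-valued) initial data be?  In the Sobolev scale this was answered by Kappeler and Topalov \cite{KT} on the circle and by Killip and Vi\c{s}an \cite{KV} on the line.  The purpose of this paper is to give an elementary proof of their result, in the form stated in \cite[Theorem~1.1]{KV}:

\begin{theorem}[Global well-posedness]\label{T:main}
On the line $\R$, and on the circle $\R/\Z$, there is exactly one continuous map $\Phi:\R\times H^{-1}\to H^{-1}$ such that for every Schwartz function $f$, the curve $t\mapsto\Phi(t,f)$ is the Schwartz solution of \eqref{KdV} with initial data $f$.  For every $f\in H^{-1}$, the set $\{\Phi(t,f):t\in\R\}$ is bounded and equicontinuous in $H^{-1}$.
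\end{theorem}

On the circle, Schwartz means $C^\infty$.  Equicontinuity is defined in Section~\ref{S:4}.  The statement presupposes the classical fact that Schwartz data have unique global Schwartz solutions; see \cite{BS,Kato,Sj,Temam}.  This is the only result about \eqref{KdV} that we import.

Let us recall how the theorem was reached.  The Fourier restriction method gave global well-posedness in $L^2$ \cite{Bourgain}, and eventually in $H^s(\R)$ for $s\geq-\frac34$ and in $H^s(\R/\Z)$ for $s\geq-\frac12$; see \cite{CCT,CKSTT,Guo,KPV,Kishimoto}.  Below these exponents the solution map is not uniformly continuous on bounded sets \cite{CCT}, which rules out a contraction argument.  Below $s=-1$ it is not even continuous \cite{Molinet1,Molinet2}.

Progress between these thresholds has come from integrability.  The proof in \cite{KT} uses global Birkhoff coordinates on $H^{-1}(\R/\Z)$.  On the line, a priori bounds in $H^{-1}$ were found in \cite{BK,KVZ,Rybkin}, but these do not control the difference of two solutions.  For that purpose Killip and Vi\c{s}an introduced the method of commuting flows.  They study the diagonal Green's function of $-\partial^2+q$ through Hilbert--Schmidt expansions, build from it a family of Hamiltonian flows that are well-posed in $H^{-1}$, deduce from Poisson brackets that these commute with \eqref{KdV}, and show that they converge to it.  The circle needs its own operator estimates.  Klaus, Koch, and Liu \cite{KKL} carried this scheme over to the Gardner variables and extended it to the whole KdV hierarchy.  More recently, Ouyang \cite{Ouyang} built on \cite{KKL,KV} to prove an unconditional uniqueness theorem in $H^{-1}(\R)$, and Chapouto, Correia, and Ramos \cite{CCR} obtained results in Fourier--Lebesgue spaces without integrability; in the scale $H^s(\R)$, the latter require $s>-\frac34$.

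We replace the approximating flows by one explicit map.  For $q\in H^{-1}$ and $\kappa$ large, the Riccati equation $q=v'+2\kappa v+v^2$ has a unique solution $v$ that is small in $L^2$.  Define
\begin{equation}\label{S defn}
B_\kappa q := -v'+2\kappa v+v^2 \qtq{and} (S_\kappa q)(x) := (B_\kappa q)\bigl(x+\tfrac1\kappa\bigr).
\end{equation}
The map $B_\kappa$ is the B\"acklund transformation of \eqref{KdV}.  Its linearization at $q=0$ is
$$
\frac{2\kappa-\partial}{2\kappa+\partial} = \exp\Bigl(-\frac{\partial}{\kappa}-\frac{\partial^3}{12\kappa^3}-\cdots\Bigr),
$$
which suggests that $S_\kappa$ imitates the KdV flow over the time $\tau=1/(12\kappa^3)$.  We prove that this is so for arbitrary $H^{-1}$ data:

\begin{theorem}[Product formula]\label{T:product}
Let $f\in H^{-1}$ and $T>0$.  All iterates $S_\kappa^nf$ are defined when $\kappa\in\Z+\frac12$ is large enough, and as $\kappa\to\infty$ through such values,
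$$
\sup_{0\leq t\leq T}\ \bigl\| S_\kappa^{\lfloor 12\kappa^3t\rfloor} f - \Phi(t,f)\bigr\|_{H^{-1}} \longrightarrow 0 .
$$
\end{theorem}

The restriction to half-integers serves only to keep $\kappa$ away from the other parameters in the proof.  As $S_\kappa$ is Lipschitz, Theorem~\ref{T:main} follows once this convergence is known for smooth solutions, uniformly over equicontinuous sets of data.

A product formula usually needs two inputs, stability and consistency; compare \cite{Chernoff}.  We have no useful stability estimate, since our bound for the Lipschitz constant of $S_\kappa^n$ is $5^n$.  None is needed: $S_\kappa$ maps solutions exactly to solutions, so the errors made in the individual steps add up without being amplified.

Consistency cannot be checked on $q$ itself, because $q^2$ has no meaning in $H^{-1}$.  We check it on $p$, half the difference of two solutions of a Riccati equation with a fixed parameter $\vk$.  This function is positive, has one derivative in $L^2$, and determines $q$.  The B\"acklund transformation acts on it by the exact rule
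\begin{equation}\label{intro rule}
p-\tilde p = \frac{(\sqrt{p\tilde p}\,)'}{\sqrt{\kappa^2-\vk^2+p\tilde p}},
\end{equation}
and expanding this rule to third order in $1/\kappa$ produces the KdV evolution of $p$.

Much here is borrowed.  The plan of the proof is a discrete-time version of that in \cite{KV}.  From that paper come the use of commuting approximations, the use of equicontinuity to recover lost derivatives, and the unknown $p$, which appears there as the reciprocal of twice the diagonal Green's function.  The map $v\mapsto q$ is due to Miura and Gardner \cite{Miura,MGK}, and its use for $H^{-1}$ bounds follows \cite{BK,KKL}.  The B\"acklund transformation and its superposition formula go back to Wahlquist and Estabrook \cite{WE}.  The rule \eqref{intro rule} is a form of the known B\"acklund transformation of the Schwarzian KdV equation; see \cite{BobSur,Tab}.  It is also known that B\"acklund transformations yield integrable discretizations whose formal limit is KdV \cite{NC}.  In Kotani's construction of KdV flows for other classes of potentials \cite{KKZ,Kotani}, the flows are likewise approached by the action of rational functions, that is, by products of such transformations.

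What we believe to be new is that this approximation converges in $H^{-1}$, and that it proves well-posedness.  The gain is that an explicit map needs no well-posedness theory of its own, and that it commutes with \eqref{KdV} by a change of sign.

Section~\ref{S:2} constructs $v$, $B_\kappa$, and $p$.  Section~\ref{S:3} finds how they evolve, and Section~\ref{S:4} provides an invariant set to work in.  Section~\ref{S:5} contains the consistency estimate and the proofs of both theorems.

\subsection{Notation and preliminaries}
Everything below applies to the line and the circle at once.  Functions on the circle are regarded as $1$-periodic functions on $\R$, with norms taken over a period.  Both $f'$ and $\partial f$ denote the $x$-derivative, and $\|f\|$ is the $L^2$ norm.  We set $\|f\|_{H^s}=\|(4-\partial^2)^{s/2}f\|$ and $H^\infty=\bigcap_s H^s$.  For real $\mu$ with $|\mu|\geq1$, let
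$$
\|f\|_{H^{-1}_\mu} := \|(\partial+2\mu)^{-1}f\| = \|(4\mu^2-\partial^2)^{-1/2}f\| .
$$
This norm decreases as $|\mu|$ grows, and
\begin{equation}\label{norms}
|\mu|^{-1}\|f\|_{H^{-1}} \leq \|f\|_{H^{-1}_\mu} \leq \|f\|_{H^{-1}} \leq \|f\|_{L^1}.
\end{equation}
The last inequality holds by Plancherel, since $\frac1{2\pi}\int(\xi^2+4)^{-1}d\xi$ and $\sum_{\xi\in2\pi\Z}(\xi^2+4)^{-1}$ are both less than one.

A \emph{smooth solution} is a solution of \eqref{KdV} that belongs to $C^1(\R;H^k)$ for every $k$.  Schwartz solutions are smooth in this sense.  Implicit constants may depend on the parameter $\vk$, but never on $\kappa$.

\section{The Riccati equation}\label{S:2}

In this section we work at a fixed time.  All that we need is built from the equation
\begin{equation}\label{Ric}
q = v'+2\mu v+v^2 =: M_\mu(v), \qtq{that is,} q+\mu^2=m'+m^2 \qtq{for} m=\mu+v.
\end{equation}

\begin{prop}[Solving the Riccati equation]\label{P:Ric}
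Let $|\mu|\geq1$.  Then $M_\mu$ is a diffeomorphism of $\{v\in L^2:\|v\|<\frac14\}$ onto an open set $U_\mu\subset H^{-1}$, which contains every $q$ with $\|q\|_{H^{-1}_\mu}<\frac18$.  The inverse map $q\mapsto v_\mu(q)$ commutes with translations, sends $0$ to $0$, and obeys
\begin{equation}\label{biLip}
\tfrac12\|v_\mu(q_1)-v_\mu(q_2)\| \leq \|q_1-q_2\|_{H^{-1}_\mu} \leq \tfrac32\|v_\mu(q_1)-v_\mu(q_2)\| .
\end{equation}
For each integer $k\geq1$, the $H^k$ norm of $v_\mu(q)$ is bounded in terms of $\mu$, $k$, and $\|q\|_{H^k}$.
\end{prop}

\begin{proof}
If $\|v_1\|,\|v_2\|\leq\frac14$ and $f\in L^2$, then \eqref{norms} gives
$$
\|(v_1+v_2)f\|_{H^{-1}_\mu}\leq\|(v_1+v_2)f\|_{L^1}\leq\tfrac12\|f\|.
$$
Now $\partial+2\mu$ is an isometry of $L^2$ onto $H^{-1}_\mu$, and
$$
M_\mu(v_1)-M_\mu(v_2)=(\partial+2\mu+v_1+v_2)(v_1-v_2).
$$
This proves \eqref{biLip}.  It also shows that the derivative $\partial+2\mu+2v$ of the quadratic map $M_\mu$ is invertible from $L^2$ to $H^{-1}$, so $M_\mu$ is a diffeomorphism onto an open set.  If $\|q\|_{H^{-1}_\mu}<\frac18$, then
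$$
v\mapsto(\partial+2\mu)^{-1}(q-v^2)
$$
is a contraction from the closed ball of radius $\frac14$ into the ball of radius $\frac3{16}$.  Hence $q\in U_\mu$.

The higher bounds come from the same fixed point equation.  As $v^2\in L^1\subset H^{-2/3}$, we get $v\in H^{1/3}\subset L^4$, and then $v\in H^1$.  From there we proceed by induction, since $H^k$ is an algebra.
\end{proof}

We write $m_\mu=\mu+v_\mu$.  For $q\in U_\kappa$, the B\"acklund transform \eqref{S defn} is
$$
B_\kappa q = M_{-\kappa}(-v_\kappa) = q-2v_\kappa' = -m_\kappa'+m_\kappa^2-\kappa^2 .
$$
Since $\|v'\|_{H^{-1}}\leq\|v\|$, we see from \eqref{biLip} that on $U_\kappa$,
\begin{equation}\label{B Lip}
\|B_\kappa q-q\|_{H^{-1}}\leq4\|q\|_{H^{-1}_\kappa}
\qtq{and}
\|B_\kappa q_1-B_\kappa q_2\|_{H^{-1}}\leq5\|q_1-q_2\|_{H^{-1}} .
\end{equation}
The next result solves the Riccati equation for $B_\kappa q$ in closed form.

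\begin{prop}[Superposition]\label{P:super}
Let $\kappa,|\mu|\geq1$ with $\bigl|\kappa-|\mu|\bigr|\geq\frac12$, and let $q\in H^\infty\cap U_\kappa\cap U_\mu$.  Then $a:=m_\kappa-m_\mu$ has everywhere the sign of $\kappa-\mu$.  Moreover, $B_\kappa q\in H^\infty\cap U_\mu$, and
\begin{equation}\label{super}
m_\mu(B_\kappa q) = m_\mu+\frac{a'}{a} = \frac{\kappa^2-\mu^2}{a}-m_\kappa,
\qquad \|v_\mu(B_\kappa q)\|=\|v_\mu(q)\| .
\end{equation}
\end{prop}

\begin{proof}
Let $c=\kappa^2-\mu^2\neq0$.  Subtracting the two Riccati equations gives
\begin{equation}\label{a ODE}
a' = c-(m_\kappa+m_\mu)a .
\end{equation}
Thus $a'=c$ at every zero of $a$.  So $a$ has at most one zero in $\R$, and changes sign there.  But $a$ is periodic or tends to $\kappa-\mu$ at both ends of the line, so it has no zero and is bounded away from zero.  Its sign is as claimed because its mean over $[0,1]$ differs from $\kappa-\mu$ by at most $\|v_\kappa\|+\|v_\mu\|<\frac12$.

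Let $\tilde m=m_\mu+a'/a$.  By \eqref{a ODE} we have $\tilde m+m_\kappa=c/a$, and therefore
$$
(\tilde m+m_\kappa)' = -(\tilde m+m_\kappa)\tfrac{a'}{a} = -(\tilde m+m_\kappa)(\tilde m-m_\kappa+a) = m_\kappa^2-\tilde m^2-c .
$$
This says that $\tilde m'+\tilde m^2=B_\kappa q+\mu^2$.  So $\tilde v:=v_\mu+a'/a\in H^\infty$ obeys $M_\mu(\tilde v)=q-2v_\kappa'$.  Subtracting $M_\mu(v_\mu)=q$, we find
$$
\tilde v^2-v_\mu^2 = -\bigl(2v_\kappa+\tfrac{a'}{a}+2\mu\log|a|\bigr)' .
$$
The right side integrates to zero in either geometry.  Hence $\|\tilde v\|=\|v_\mu\|<\frac14$, which shows that $B_\kappa q\in U_\mu$ and $\tilde v=v_\mu(B_\kappa q)$.
\end{proof}

We now introduce the unknown in which errors will be measured.  Fix $\vk\geq1$.  For $q\in H^\infty\cap U_\vk\cap U_{-\vk}$, abbreviate $v_\pm=v_{\pm\vk}$ and $m_\pm=m_{\pm\vk}$, and define
$$
p = p(q) := \tfrac12(m_+-m_-) = \vk+\tfrac12(v_+-v_-).
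$$

\begin{prop}[Properties of $p$]\label{P:p}
For such $q$ we have $\frac13\vk\leq p\leq3\vk$, $\|p-\vk\|_{H^1}\lesssim1$, and
\begin{equation}\label{m from p}
m_\pm=\pm p-\frac{p'}{2p}.
\end{equation}
The map $q\mapsto p(q)$ commutes with translations and is bi-Lipschitz:
\begin{equation}\label{p biLip}
\|p(q_1)-p(q_2)\|_{H^1}\approx\|q_1-q_2\|_{H^{-1}} .
\end{equation}
\end{prop}

\begin{proof}
The Riccati equations for $m_+$ and $m_-$ have the same left side, so
$$
p'=-(m_++m_-)p=-(v_++v_-)p .
$$
On any unit interval, the mean of $p$ is within $\frac14$ of $\vk$, while $\int|v_++v_-|\leq\frac12$.  Thus $e^{-1/2}(\vk-\frac14)\leq p\leq e^{1/2}(\vk+\frac14)$.  This gives the first two bounds, as well as \eqref{m from p}.

Write $p_j=p(q_j)$.  By these bounds, the chain rule, and $H^1\subset L^\infty$,
\begin{equation}\label{compose}
\|F(p_1)-F(p_2)\|_{H^1}\lesssim_F\|p_1-p_2\|_{H^1} \qtq{for every} F\in C^\infty((0,\infty)).
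\end{equation}
Applying the same reasoning to the exponential, we get
\begin{align*}
\|p_1-p_2\|_{H^1} &\approx \|\log p_1-\log p_2\|_{H^1} \approx \|p_1-p_2\|+\|(\log p_1-\log p_2)'\| .
\end{align*}
As $2(p-\vk)=v_+-v_-$ and $(\log p)'=-(v_++v_-)$, the right side is comparable to $\sum_\pm\|v_\pm(q_1)-v_\pm(q_2)\|$.  Now \eqref{p biLip} follows from \eqref{biLip}.
\end{proof}

\section{Dynamics}\label{S:3}

We begin with the classical computation of Miura and Gardner.  It gives both the conservation laws and the commutation property that we need.

\begin{prop}\label{P:Gardner}
Let $|\mu|\geq1$, and let $q(t)$ be a smooth solution with $q(0)\in U_\mu$.  Then $q(t)\in U_\mu$ for all $t$, and $v(t)=v_\mu(q(t))$ obeys
\begin{equation}\label{Gardner}
\partial_t v=-v'''+6(2\mu v+v^2)v' \qtq{and} \|v(t)\|=\|v(0)\| .
\end{equation}
Moreover, $B_\mu q(t)$ is a smooth solution.
\end{prop}

\begin{proof}
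Let $v\in H^\infty$, $q=M_\mu(v)$, and $D=\partial+2\mu+2v$.  Then $q'=Dv'$, and so
$$
q'''=Dv'''+6v'v'' \qtq{and} D\bigl[(q-v')v'\bigr]=qq'-v'v'' .
$$
Combining these gives
\begin{equation}\label{Miura}
D\bigl[-v'''+6(2\mu v+v^2)v'\bigr]=-q'''+6qq' .
\end{equation}

Consider an open interval of times on which $q(t)\in U_\mu$.  By Proposition~\ref{P:Ric}, $v(t)$ is $C^1$ in $L^2$ and locally bounded in every $H^k$, hence continuous in every $H^k$.  As $\partial_tq=D\partial_tv$ and $D$ is injective on $L^2$, \eqref{Miura} yields the differential equation in \eqref{Gardner}.  In particular, $v$ is $C^1$ in every $H^k$.  Integration by parts then shows that $\|v(t)\|$ is constant on this interval.

Thus the set of times at which $q(t)\in U_\mu$ and $\|v(t)\|=\|v(0)\|$ is open.  It is closed by \eqref{biLip}, and so it is all of $\R$.

Lastly, \eqref{Gardner} is unchanged when $(\mu,v)$ is replaced by $(-\mu,-v)$.  By \eqref{Miura}, it follows that $M_{-\mu}(-v)=B_\mu q$ solves \eqref{KdV}.
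\end{proof}

Next we find how $p$ changes under the flow and under one B\"acklund transformation.  Let $r=\sqrt p$ and
$$
N(p):=6(r')^2+2p^3-6\vk^2p, \qquad V(p):=-p'''+N(p)' .
$$
The vector field $V$, unlike that of \eqref{KdV}, is Lipschitz at our regularity.  Indeed, \eqref{compose} and $L^1\subset H^{-1}$ show that for $p_j=p(q_j)$,
\begin{equation}\label{V Lip}
\|N(p_1)'-N(p_2)'\|_{H^{-2}}+\|V(p_1)-V(p_2)\|_{H^{-2}}\lesssim\|p_1-p_2\|_{H^1}.
\end{equation}
Taking $q_2=0$, we see that $N(p)'$ and $V(p)$ are bounded in $H^{-2}$.

\begin{prop}[Evolution of $p$]\label{P:evolve}
\emph{(i)} If $q(t)$ is a smooth solution with $q(0)\in U_\vk\cap U_{-\vk}$, then $p=p(q(t))$ obeys
\begin{equation}\label{p flow}
\partial_tp=V(p).
\end{equation}
\emph{(ii)} If $\kappa\geq\vk+\frac12$ and $q\in H^\infty\cap U_\kappa\cap U_\vk\cap U_{-\vk}$, then $p=p(q)$ and $\tilde p=p(B_\kappa q)$ obey
\begin{equation}\label{p step}
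p-\tilde p=\frac{w'}{\sqrt{\kappa^2-\vk^2+w^2}}, \qtq{where} w=\sqrt{p\tilde p}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Gardner}, we have $\partial_tm_\pm=(-m_\pm''+2m_\pm^3-6\vk^2m_\pm)'$.  By \eqref{m from p}, we have $m_\pm=\pm p-r'/r$, and so $m_+^3-m_-^3=2p^3+6(r')^2$.  This proves (i).

For (ii), let $c=\kappa^2-\vk^2$ and $a_\pm=m_\kappa-m_\pm$.  Then $a_--a_+=2p$, and $a_\pm>0$ by Proposition~\ref{P:super}.  The two expressions in \eqref{super} give, respectively,
$$
p-\tilde p=\Bigl(\tfrac12\log\frac{a_-}{a_+}\Bigr)' \qtq{and} \tilde p=\frac{c\,p}{a_+a_-}.
$$
The second of these implies
$$
\frac{w}{\sqrt c}=\frac{a_--a_+}{2\sqrt{a_+a_-}}=\sinh\Bigl(\tfrac12\log\frac{a_-}{a_+}\Bigr).
$$
Hence $p-\tilde p=\bigl[\arsinh(w/\sqrt c)\bigr]'$, which is \eqref{p step}.
\end{proof}

\section{Equicontinuity}\label{S:4}

A bounded set $Q\subset H^s$ is called \emph{equicontinuous} if $\sup_{f\in Q}\|f(\cdot+h)-f\|_{H^s}\to0$ as $h\to0$.  Every convergent sequence has this property.  We need two standard facts (cf.\ \cite[\S4]{KV}) and include their proofs.

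\begin{lemma}\label{L:equi}
\emph{(i)} A bounded set $Q\subset H^{-1}$ is equicontinuous if and only if $\sup_{q\in Q}\|q\|_{H^{-1}_\mu}\to0$ as $\mu\to\infty$.\\
\emph{(ii)} If $f_n$ and $g_n$ lie in a bounded equicontinuous subset of $H^1$ and $f_n-g_n\to0$ in $H^{-3}$, then $f_n-g_n\to0$ in $H^1$.
\end{lemma}

\begin{proof}
Let $P_R$ be the projection onto frequencies $|\xi|>R$.  A bounded set $Q\subset H^s$ is equicontinuous if and only if $\sup_{f\in Q}\|P_Rf\|_{H^s}\to0$ as $R\to\infty$.  Indeed, $|e^{ih\xi}-1|\leq\min\{2,|h\xi|\}$, while for $|\xi|>R$ the mean of $|e^{ih\xi}-1|^2$ over $|h|\leq2/R$ is at least one.  Both claims now follow from the inequalities
\begin{gather*}
\|P_\mu q\|_{H^{-1}}\leq\sqrt5\,\|q\|_{H^{-1}_\mu},\qquad
\|q\|_{H^{-1}_\mu}\leq\tfrac R\mu\|q\|_{H^{-1}}+\|P_Rq\|_{H^{-1}},\\
\|f\|_{H^1}\leq4R^4\|f\|_{H^{-3}}+\|P_Rf\|_{H^1},
\end{gather*}
which hold for $\mu\geq1$ and $R\geq2$.
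\end{proof}

The norms $\|v_\mu\|$ are preserved both by the flow and by $B_\kappa$.  This provides a set in which the rest of the argument takes place.

\begin{prop}\label{P:Q}
Let $Q\subset H^\infty$ be bounded and equicontinuous in $H^{-1}$.  There are an integer $\vk\geq1$ and a set $Q^*$, with $Q\subset Q^*\subset H^\infty$, having the following properties:\\
\emph{(i)} $Q^*$ is bounded and equicontinuous in $H^{-1}$, and its closure lies in $U_\mu$ for every real $\mu$ with $|\mu|\geq\vk$.\\
\emph{(ii)} $Q^*$ is invariant under translations and under $B_\kappa$ for every $\kappa\in\Z+\frac12$ with $\kappa>\vk$.  A smooth solution that starts in $Q^*$ stays in $Q^*$.\\
\emph{(iii)} If $f_n,g_n\in Q^*$ and $p(f_n)-p(g_n)\to0$ in $H^{-3}$, then $p(f_n)-p(g_n)\to0$ in $H^1$ and $f_n-g_n\to0$ in $H^{-1}$.
\end{prop}

\begin{proof}
Let $\eps(\mu)=\sup_{q\in Q}\|q\|_{H^{-1}_\mu}$, which tends to zero as $|\mu|\to\infty$.  Choose an integer $\vk\geq1$ with $\eps(\vk)<\frac1{24}$, and set
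$$
Q^*=\bigl\{q\in H^\infty : q\in U_\mu\text{ and }\|v_\mu(q)\|\leq2\eps(\mu)\text{ for all integers $\mu$ with }|\mu|\geq\vk\bigr\}.
$$
By Proposition~\ref{P:Ric}, $Q\subset Q^*$, and every $q\in Q^*$ obeys $\|q\|_{H^{-1}_\mu}\leq3\eps(\mu)<\frac18$ for all integers $\mu\geq\vk$.  This gives (i), by Lemma~\ref{L:equi}(i) and the monotonicity of these norms.  Part (ii) follows from Propositions~\ref{P:super} and~\ref{P:Gardner}.

The map $q\mapsto p(q)$ is Lipschitz and commutes with translations.  So the set $\{p(q)-\vk:q\in Q^*\}$ is bounded and equicontinuous in $H^1$.  Thus (iii) follows from Lemma~\ref{L:equi}(ii) and \eqref{p biLip}.
\end{proof}

\section{Well-posedness}\label{S:5}

Let $Q$, $\vk$, and $Q^*$ be as in Proposition~\ref{P:Q}, and let
$$
\tau=\frac1{12\kappa^3}.
$$
In this section $\kappa\to\infty$ through $\Z+\frac12$, and the symbols $o(\cdot)$ and $O(\cdot)$ are always uniform over $Q^*$.  We first compare a single step of $S_\kappa$ with the flow.

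\begin{prop}[Consistency]\label{P:consistent}
For smooth solutions $q(t)$ with $q(0)\in Q^*$,
\begin{equation}\label{consistent}
\bigl\|p(q(\tau))-p(S_\kappa q(0))\bigr\|_{H^{-3}}=o(\tau).
\end{equation}
\end{prop}

\begin{proof}
Write $p=p(q(0))$.  We will show that each of the two terms in \eqref{consistent} equals $p+\tau V(p)+o(\tau)$ in $H^{-3}$.

We start with the flow.  As $V$ is bounded in $H^{-2}$, \eqref{p flow} shows that $p(q(s))-p=O(\tau)$ in $H^{-2}$ for $0\leq s\leq\tau$.  By Proposition~\ref{P:Q}(iii), this difference is $o(1)$ in $H^1$.  So by \eqref{V Lip},
$$
p(q(\tau))=p+\int_0^\tau V\bigl(p(q(s))\bigr)\,ds=p+\tau V(p)+o(\tau) \quad\text{in $H^{-2}$.}
$$

We turn to $S_\kappa$.  Let $\tilde p=p(B_\kappa q(0))$, $r=\sqrt p$, $\tilde r=\sqrt{\tilde p}$, and $w=r\tilde r$.  By \eqref{p biLip}, \eqref{B Lip}, and the equicontinuity of $Q^*$,
$$
\|\tilde p-p\|_{H^1}\lesssim\|q(0)\|_{H^{-1}_\kappa}=o(1).
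$$
Thus $\tilde r-r$ and $w-p$ are also $o(1)$ in $H^1$, by \eqref{compose}.  As $w$ is bounded in $L^\infty$ and $w'$ in $L^2$, we may expand the square root in \eqref{p step} to obtain, in $L^2$,
\begin{equation}\label{expand}
p-\tilde p=\frac{w'}{\kappa}-\frac{(w^2-\vk^2)w'}{2\kappa^3}+O(\kappa^{-5})
=\frac{w'}{\kappa}-\tau\,(2p^3-6\vk^2p)'+o(\tau).
\end{equation}
Dividing by $r+\tilde r$ and keeping only the leading term gives
$$
\kappa(r-\tilde r)=\frac{p'}{2r}+o(1)=r'+o(1) \quad\text{in $L^2$.}
$$
Consequently,
$$
w=\frac{p+\tilde p}{2}-\frac{(r-\tilde r)^2}{2}=\frac{p+\tilde p}{2}-\frac{(r')^2}{2\kappa^2}+o(\kappa^{-2}) \quad\text{in $L^1$.}
$$
We substitute this into the right side of \eqref{expand}.  Since $L^1\subset H^{-1}$, the result is
\begin{equation}\label{trapezoid}
\Bigl(1+\frac{\partial}{2\kappa}\Bigr)(\tilde p-\vk)=\Bigl(1-\frac{\partial}{2\kappa}\Bigr)(p-\vk)+\tau N(p)'+o(\tau) \quad\text{in $H^{-2}$.}
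\end{equation}

Now apply the Fourier multiplier $e^{\partial/\kappa}(1+\frac{\partial}{2\kappa})^{-1}$, whose symbol has modulus at most one.  The left side of \eqref{trapezoid} becomes $p(S_\kappa q(0))-\vk$.  For the right side we use that, for all real $y=\xi/\kappa$,
$$
e^{iy}\,\frac{1-iy/2}{1+iy/2}=1+\frac{iy^3}{12}+O(y^4) \qtq{and} \frac{e^{iy}}{1+iy/2}=1+O(|y|).
$$
Here $iy^3/12$ is the symbol of $-\tau\partial^3$.  The two remainders contribute
$$
O\bigl(\kappa^{-4}\|p-\vk\|_{H^1}+\tau\kappa^{-1}\|N(p)'\|_{H^{-2}}\bigr)=o(\tau)
$$
in $H^{-3}$.  Therefore $p(S_\kappa q(0))=p-\tau p'''+\tau N(p)'+o(\tau)$ in $H^{-3}$, as required.
\end{proof}

\begin{theorem}\label{T:converge}
Fix $T>0$.  For smooth solutions $q(t)$ with $q(0)\in Q^*$,
\begin{equation}\label{converge}
\sup_{0\leq t\leq T}\ \bigl\|q(t)-S_\kappa^{\lfloor t/\tau\rfloor}q(0)\bigr\|_{H^{-1}}=o(1).
\end{equation}
\end{theorem}

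\begin{proof}
By Propositions~\ref{P:Gardner} and~\ref{P:Q}, each $q_j(s):=S_\kappa^jq(s)$ is a smooth solution with values in $Q^*$.  Let $n=\lfloor t/\tau\rfloor$.  We pass from $q(n\tau)$ to $S_\kappa^nq(0)$ through the points
$$
f_j=q_j\bigl((n-j)\tau\bigr),\qquad 0\leq j\leq n.
$$
With $s=(n-j-1)\tau$, we have $f_j=q_j(s+\tau)$ and $f_{j+1}=S_\kappa q_j(s)$.  So Proposition~\ref{P:consistent} gives $\|p(f_j)-p(f_{j+1})\|_{H^{-3}}=o(\tau)$, uniformly in $j$.  Also, $p(q(t))-p(q(n\tau))=O(\tau)$ in $H^{-2}$, by \eqref{p flow}.  Summing,
$$
\bigl\|p(q(t))-p(S_\kappa^nq(0))\bigr\|_{H^{-3}}\leq O(\tau)+\tfrac T\tau\,o(\tau)=o(1).
$$
The claim now follows from Proposition~\ref{P:Q}(iii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:product}]
Let $f\in H^{-1}$, and let $q_n(t)$ be Schwartz solutions with $q_n(0)\to f$ in $H^{-1}$.  The set $Q=\{q_n(0)\}$ is bounded and equicontinuous.  By \eqref{converge} and \eqref{B Lip},
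$$
\sup_{0\leq t\leq T}\|q_n(t)-q_m(t)\|_{H^{-1}}\leq5^{T/\tau}\,\|q_n(0)-q_m(0)\|_{H^{-1}}+o(1),
$$
where the last term is uniform in $n$ and $m$.  We first send $n,m\to\infty$ and then $\kappa\to\infty$.  Applying the same argument to the solutions $q_n(-t,-x)$, we conclude that $q_n$ converges in $C([-T,T];H^{-1})$ for every $T$.  Interlacing two sequences shows that the limit depends only on $f$.  We call it $\Phi(t,f)$.  When $f$ is Schwartz, it is the Schwartz solution.

Suppose that $f_n\to f$ in $H^{-1}$.  Choose Schwartz solutions $\tilde q_n$ that lie within $1/n$ of $\Phi(\cdot,f_n)$ in $C([-T,T];H^{-1})$.  Then $\tilde q_n(0)\to f$, so $\tilde q_n$ converges to $\Phi(\cdot,f)$ in this space, and hence so does $\Phi(\cdot,f_n)$.  Thus $\Phi$ is jointly continuous.  It is unique because Schwartz functions are dense in $H^{-1}$.

As $q_n(t)\in Q^*$ for all $n$ and all $t\in\R$, the orbit of $f$ lies in the closure of $Q^*$, which is bounded and equicontinuous.  This completes the proof of Theorem~\ref{T:main}.

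For $\kappa\in\Z+\frac12$ with $\kappa>\vk$, the map $S_\kappa$ is defined and continuous on the closure of $Q^*$, and preserves it.  So we may apply \eqref{converge} to $q_n$ and send $n\to\infty$ with $\kappa$ fixed.  This proves Theorem~\ref{T:product}.
\end{proof}

\begin{remark}
The quantitative bound on orbits given in \cite{KV} follows as well.  The last inequality in \eqref{norms} can be sharpened to $\|f\|_{H^{-1}_\mu}\leq|\mu|^{-1/2}\|f\|_{L^1}$.  Hence Propositions~\ref{P:Ric} and~\ref{P:Gardner} remain true, with the same proofs, when the radii $\frac14$ and $\frac18$ are multiplied by $|\mu|^{1/2}$.  Taking $\mu=1+64\|q(0)\|_{H^{-1}}^2$, we obtain
$$
\|q(t)\|_{H^{-1}}\leq\mu\|q(t)\|_{H^{-1}_\mu}\leq3\mu\|q(0)\|_{H^{-1}_\mu}\leq3\|q(0)\|_{H^{-1}}+192\|q(0)\|_{H^{-1}}^3
$$
for smooth solutions in either geometry, and so for all orbits of $\Phi$.
\end{remark}

\end{document}
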